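\documentclass[12pt]{revtex4}
\usepackage{amsmath,amssymb}

\def\eps{\varepsilon}
\def\E{\mathbb{E}}
\def\Pr{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\rs{\rho_{\rm stat}}
\def\MF{{\scriptscriptstyle\rm MF}}
\def\DP{{\scriptscriptstyle\rm DP}}

\begin{document}
\title{Critical exponents of contact processes with truncated L\'evy flights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\alpha$-process is a contact process in which a site at distance $l$ from the nearest particle is activated at rate $q/l^\alpha$. Its critical behavior, so far studied by mean-field theory and simulations, is analyzed here rigorously in any dimension $d$. The transition is shown to be continuous for all $\alpha>d$. For small $\eps=\alpha-d$ the mean lifetime of a critical cluster in a cube of side $L$ is of order $L^{\eps}$, which gives an exact, continuously varying exponent. As $\eps\to0$ the dynamical exponent and the density decay exponent obey $z\sim\nu\eps$ and $\delta\sim d/(\nu\eps)$, and the order parameter exponent is of order $1/\eps$. The constant $\nu$ is the growth rate of distances in a random series-parallel network. It does not depend on $d$ and lies between $37/29$ and $3/2$. Mean-field theory, which corresponds to $\nu=1$, therefore fails at leading order in every dimension.
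\end{abstract}

\maketitle

\section{Introduction}

The contact process is the prototype of a system with a transition into an absorbing state~\cite{Harris,Liggett99}. With short-range infections its critical behavior is that of directed percolation (DP). Motivated by non-equilibrium wetting, Ginelli, Hinrichsen, Livi, Mukamel and Torcini~\cite{GHLMT} introduced a long-range variant, the $\alpha$-process. Each site of $\Z^d$ is active (1) or inactive (0), and
\begin{align}
1&\to0\qquad\text{with rate }1,\\
0&\to1\qquad\text{with rate }q/l^\alpha, \label{rule}
\end{align}
where $l$ is the Euclidean distance to the nearest active site. We assume throughout that $\eps=\alpha-d>0$. For small $\eps$ the mean-field theory of Ref.~\cite{GHLMT} predicts a continuous transition with
\begin{equation}
z^\MF=\eps,\qquad \delta^\MF=\beta^\MF=d/\eps. \label{MF}
\end{equation}
Simulations in $d=1$ agree with this qualitatively; see also the review~\cite{Review}. To our knowledge neither the continuity of the transition nor the variation of the exponents has been proved.

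In one dimension the model is a nearest-particle system. Survival of such systems was studied in Refs.~\cite{BramsonGray,Bramson}, and Liggett~\cite{Liggett83} found the critical point of a reversible system with power-law rates. The $\alpha$-process, however, is not reversible. Extinction at criticality is known for finite range~\cite{BG,BGray}. Bethuelsen and Namugera~\cite{BN} recently extended it to long-range rates that are summed over all active sites. Gomes and de Lima~\cite{GdL} gave conditions for the existence of a transition when the infection range is random. These works do not give the exponents of rule~(\ref{rule}).

Let $\rho(t)$ be the density when all sites are initially active, $\rs$ its limit, and $q_c=\sup\{q:\rs=0\}$. Let $P(t)$ be the survival probability of a single particle. In a cube of side $L$ with free boundaries, let $\tau_L$ be the mean absorbing time of the full cube, and $M(L)$ that of one particle placed uniformly at random. The exponents are the limits of
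\begin{equation}
\delta=-\frac{\ln\rho(t)}{\ln t},\qquad \delta'=-\frac{\ln P(t)}{\ln t},\qquad z=\frac{\ln\tau_L}{\ln L},\qquad \beta=\frac{\ln\rs}{\ln(q-q_c)},
\end{equation}
the first three at $q_c$ as $t,L\to\infty$, the last as $q\downarrow q_c$. We neither assume nor prove that these limits exist. Each statement about an exponent holds for both its lower and its upper limit. We prove the following for every $d\ge1$.

\begin{enumerate}
\item[(i)] For all $\alpha>d$ the transition is continuous: $\rs(q)\to\rs(q_c)=0$ as $q\downarrow q_c$. Moreover $M(L)/L^{\eps}$ is bounded at $q_c$.
\item[(ii)] There is $\eps_0(d)>0$ such that for $\eps<\eps_0$ the ratio $M(L)/L^\eps$ at $q_c$ is also bounded away from zero. With $v_d$ the volume of the unit ball,
\begin{equation}
q_c=\frac{2\eps}{d\,v_d}\,[1+O(\eps)]. \label{qc}
\end{equation}
\item[(iii)] There is a constant $\nu\in[37/29,\,3/2]$, independent of $d$ and defined in Eq.~(\ref{nu}), such that as $\eps\to0$
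\begin{gather}
\frac z\eps\to\nu,\qquad \eps\,\delta\to\frac d\nu,\qquad \delta'\to1-\frac1\nu, \label{main}\\
\frac2{1+\nu}-o(1)\le\frac{\eps\beta}{d}\le\frac1{\nu-1}+o(1). \label{beta}
\end{gather}
\end{enumerate}

Continuity is obtained by adapting the block construction of Bezuidenhout and Grimmett~\cite{BG}. The main results are (ii) and (iii). To prove them we differentiate with respect to a cutoff on the range, as Hutchcroft~\cite{Hutchcroft} did for long-range percolation. The feature specific to the $\alpha$-process is that the resulting equation closes for the distribution of the \emph{lifetime}, with errors that are small uniformly in the cutoff.

Statement (i) is proved in Sect.~\ref{sec:analysis}. In Sect.~\ref{sec:rg} we derive and analyze the flow equation and prove (ii). Sect.~\ref{sec:exp} contains the proof of (iii) and a comparison with earlier predictions. Open points are collected in Sect.~\ref{sec:concl}.

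\section{Analysis of the model}
\label{sec:analysis}

\subsection{Graphical representation}

Let $B(x,R)$ be the set of sites within distance $R$ of $x$, and put $B_R=B(0,R)$ and $b(R)=|B_R|$. On each site place Poisson \emph{death marks} at rate 1. Independently place \emph{birth marks} $(x,t,R)$, of radius $R\ge1$, with intensity
\begin{equation}
\mu(R)\,dR\,dt,\qquad \mu(R)=q\alpha R^{-\alpha-1}.
\end{equation}
A path runs forward in time, avoids death marks, and at a mark $(x,t,R)$ may jump to $x$ from any site of $B(x,R)$. A site is active if a path from the initial state reaches it. Since $\int_l^\infty\mu=ql^{-\alpha}$, this reproduces rule~(\ref{rule}).

The process is thus additive in the sense of Harris~\cite{Harris}. It is monotone in $q$ and in the initial state, and increasing functions of the marks are positively correlated. Following paths backwards gives the dual process $\zeta_t$, in which a particle at $x$ that meets a birth mark fills the whole ball $B(x,R)$. The density $\rho(t)$ is the survival probability of one dual particle. Since $\int\mu b<\infty$, the dual is dominated by a branching process of finite mean. Hence $q_c>0$ and $\rho(t)$ is continuous in $q$. Comparison with the ordinary contact process gives $q_c<\infty$.

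\subsection{Continuity of the transition}
\label{sec:cont}

We apply the construction of Refs.~\cite{BG,Liggett99} to the dual. Long jumps do no harm there, because a ball that leaves a cube also covers a site of its boundary.

Assume $\rs(q)>0$ and fix a small $\eta>0$. A \emph{seed} is a fully occupied translate of $[-n,n]^d$. By ergodicity the extinction probability $e_n$ of a seed tends to zero as $n\to\infty$. Fix $n$ with $e_n<\eta^{(d+1)2^d}$.

Let $Q=(-L,L)^d$ with $L>n$. A birth mark on a site of $Q$ is an \emph{exit mark} if its ball is not contained in $Q$. All other marks on $Q$ are \emph{inner}. Projection onto $[-L,L]^d$ shows that the ball of an exit mark meets the boundary $\{|y|_\infty=L\}$. Let $\zeta^L$ be the dual started from the central seed and using inner marks only.

Cover $Q$ by the $2^d$ images $O$ of $[0,L)^d$ under lattice symmetries, and the boundary by the $d2^d$ images $F$ of $\{L\}\times[0,L]^{d-1}$. Put $N_O=|\zeta^L_T\cap O|$. Given the inner marks, the exit marks that lie on $\zeta^L$ before time $T$ and whose ball meets $F$ form a Poisson process. Call its total mean $I_F$. We claim that for some $c>0$, independent of $L$ and $T$, the following hold conditionally on the inner marks up to time $T$.
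\begin{enumerate}
\item[(a)] With probability at least $1-e^{-cN_O}$ there is a seed centered in $[0,L)^d$ at time $T+1$.
\item[(b)] With probability at least $1-e^{-cI_F}$ there is a seed centered in $\{L+n\}\times[0,L]^{d-1}$ at some time in $[1,T+1]$.
\end{enumerate}
Indeed, a particle in a translate of $[-n,n]^d$ fills it in unit time with probability bounded below, using only marks on that translate. For (a), apply this to a fixed fraction of the $N_O$ particles whose cubes are disjoint.

For (b), assign each exit mark to one site $y\in F$ in its ball and to its unit time interval. These cells are hit independently, each with mean at most $q\sum_{x\neq0}|x|^{-\alpha}$. Sort the cells by $y$ modulo $2n+1$ and by time modulo 3. One class carries a fixed fraction of $I_F$. After the first hit of each of its cells, try to fill the cube centered at $y+ne_1$, which lies outside $Q$. These trials use disjoint sets of marks, and (b) follows.

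Let $\Sigma$ be the sum of all $N_O$ and $I_F$. The dual dies if no exit mark lies on $\zeta^L$ before $T$ and each particle of $\zeta_T^L$ dies before giving birth. Its conditional extinction probability is therefore at least $e^{-(1+q)\Sigma}$. By L\'evy's zero-one law, $\Sigma\to\infty$ on survival along any increasing sequence $L,T\to\infty$. In the same way $|\zeta_T|\to\infty$ on survival. Put $\phi=\E e^{-cN_O}$ and $\psi=\E e^{-cI_F}$. Symmetry and positive correlations give
\begin{equation}
\phi^{2^d}\le\E e^{-c|\zeta^L_T|},\qquad \phi^{2^d}\psi^{d2^d}\le\E e^{-c\Sigma}.
\end{equation}
By the first inequality, $\phi<\eta$ if $T$ and then $L$ are large. For fixed $L$, $\phi$ is continuous in $T$ and tends to 1. So there is an increasing sequence $L,T\to\infty$ along which $\phi=\eta$. By the second inequality, eventually $\psi<\eta$. Fix such $L$ and $T$. Events (a) and (b) then have probability at least $1-\eta$ for the dual confined to $[-L-2n,L+2n]^d$. This is a finite Markov chain, so both probabilities exceed $1-2\eta$ at some $q'<q$.

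We now work at $q'$ and put $\bar a=2L+n$, $\bar t=2T+2$. A \emph{move} consists of (b) followed by (a), suitably reflected. It fails with probability at most $4\eta$ and takes a time in $[\bar t/2,\bar t]$. It shifts each coordinate of the seed in a chosen direction by at most $\bar a$, and the first coordinate by at least $\bar a/2$.

For $i+k$ even, let block $(i,k)$ be the set $(3\bar aie_1+[-\bar a,\bar a]^d)\times[7k\bar t,(7k+1)\bar t]$. From the first seed delivered to this block, steer towards each of the blocks $(i\pm1,k+1)$. This means moving every coordinate towards the center of the target until the time $7(k+1)\bar t$ is reached. Between 6 and 14 moves are made, and if they succeed the last seed lies in the target. Call a block \emph{bad} if it receives a seed and one of its at most 28 moves fails.

Given the marks before time $7k\bar t$, each block of level $k$ is bad with probability at most $112\eta$. These events are conditionally independent for blocks more than a fixed number of steps apart, and they are decided before time $7(k+2)\bar t$. Any $j$ given blocks are therefore all bad with probability at most $(112\eta)^{c_0j}$, with $c_0>0$ independent of $\eta$. For small $\eta$ the contour argument for oriented percolation gives, with positive probability, an infinite path of blocks that are not bad. Hence $\rs(q')>0$.

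Thus the set $\{q:\rs>0\}$ is open, and $\rs(q_c)=0$. As an infimum of continuous increasing functions of $q$, $\rs$ is right-continuous. The transition is therefore continuous.

\subsection{Lifetime in a finite cube}
\label{sec:cube}

Put $L_k=2^kL$ and $N=2^d$. Divide a cube of side $L_k$ (level $k$) into $N$ cubes of level $k-1$, and so on down to level 0. Define \emph{system $k$} on this cube as follows. Particles die at rate 1. In a non-empty cube of level 0, rule~(\ref{rule}) applies with $l$ measured inside that cube. A site whose largest empty cube has level $j\le k$ is activated at rate $q(2\sqrt d\,L_j)^{-\alpha}$. These rates do not exceed those of the $\alpha$-process with all exterior sites kept active, so that process dominates system $k$.

When empty, system $k$ restarts from a uniformly chosen site at rate $a_k=q(2\sqrt d)^{-\alpha}L_k^{-\eps}$. Let $\hat g_k$ be $a_k$ times the mean length of a non-empty period. The empty state has stationary probability $1/(1+\hat g_k)$, and
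\begin{equation}
\hat g_0=q(2\sqrt d)^{-\alpha}L^{-\eps}M(L). \label{g0}
\end{equation}
System $k+1$ differs from $N$ independent copies of system $k$ only in the rate of leaving the empty state, which is $a_{k+1}$ instead of $Na_k$. Therefore
\begin{equation}
\hat g_{k+1}=2^{-\eps}\,\frac{(1+\hat g_k)^N-1}{N}\ge2^{-\eps}\hat g_k\Big(1+\frac{\hat g_k}2\Big).
\end{equation}
A recursion of this type is known from hierarchical wetting~\cite{DHV}. If $\hat g_0>2(2^\eps-1)$, then $\hat g_k$ grows at least geometrically.

Let $u_k$ be the stationary density of system $k$, conditioned on the system being non-empty. Then $u_0\ge L^{-d}$, and the same comparison gives $u_{k+1}\ge u_k\hat g_k/(1+\hat g_k)$. With an active exterior, a site is active with probability at most $\rho(t)$ plus the probability that its dual leaves the cube within time $t$. Average over the sites and let $k\to\infty$, then $t\to\infty$. This gives
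\begin{equation}
\rs\ge L^{-d}\prod_{k\ge0}\frac{\hat g_k}{1+\hat g_k}>0\qquad\text{if }\ \hat g_0>2(2^\eps-1). \label{crit}
\end{equation}
Since $M(L)$ is continuous in $q$, we conclude that
\begin{equation}
\hat g_0\le2(2^\eps-1)\qquad\text{for all $L$ and all }q\le q_c. \label{Mupper}
\end{equation}
In view of Eq.~(\ref{g0}), this completes the proof of (i).

\section{Renormalization of the model for small $\eps$}
\label{sec:rg}

From now on $\eps$ is small. Constants $c,C$ and those in $O(\cdot)$ depend only on $d$ unless stated otherwise.

\subsection{Cutoff and localization}

Delete all birth marks of radius larger than $r\ge1$. Let $\xi_t$ be the resulting process started from the origin, $\tau$ its lifetime, and $P_r(t)=\Pr(\tau>t)$. For real $\gamma\le1/2$ write $\langle F\rangle_\gamma=\int_0^\infty e^{\gamma t}F(t)\,dt$, and define
\begin{equation}
m_\gamma(r)=\langle P_r\rangle_\gamma,\qquad V_\gamma(r,R)=\langle\E|\xi_t+B_R|\rangle_\gamma .
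\end{equation}
The subscript is dropped when $\gamma=0$, so that $m=\E\tau$ and $m(1)=1$. One particle triggers marks of radius $r$ with rate density $w(r)=\mu(r)b(r)$. From $b(R)=v_dR^d+O(R^{d-1})$ we get
\begin{equation}
W(r):=\int_r^\infty w=\frac{q\,d\,v_d}{\eps}\,r^{-\eps}[1+O(\eps)],\qquad rw(r)\le C\eps W(r). \label{W}
\end{equation}
We introduce a running coupling and a threshold for it,
\begin{equation}
g_\gamma(r)=\tfrac12W(r)\,m_\gamma(r),\qquad K=5d\,v_d(4\sqrt d)^d\ge40 .
\end{equation}

We use the Margulis--Russo formula for Poisson processes~\cite{LP}: for a function $F$ of the marks up to time $t$,
\begin{equation}
\partial_r\E F=\mu(r)\sum_x\int_0^t du\;\E\big[F(\text{with the mark }(x,u,r)\text{ added})-F\big]. \label{russo}
\end{equation}
For the functions below it passes from finite volume to $\Z^d$ by dominated convergence, since the cluster is dominated by a Yule process. Differential relations are meant in integrated form, and $\partial_r$ acts on the cutoff only.

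Let $\ell_t(A)$ be the least total jump length of a path from the origin that lies in $A$ at time $t$, with $\ell_t(A)=0$ if there is none. \emph{Assume that $g_\gamma\le K$ on $[1,r]$.} We show that then
\begin{gather}
\langle\E\ell_t(\Z^d)\rangle_\gamma\le C\eps\,r\,m_\gamma(r), \label{loc1}\\
0\le V_\gamma(r,r)-b(r)m_\gamma(r)\le C\eps\,b(r)m_\gamma(r), \label{loc2}\\
V_\gamma(r,0)\le2r^{C\eps},\qquad V_\gamma(r,R)\le2b(R)\,m_\gamma(r)\,(r/R)^{C\eps}\quad(1\le R\le r). \label{loc3}
\end{gather}
In words, the cluster is almost point-like on the scale of the cutoff.

To prove this, stop all time integrals at a finite horizon, so that everything is finite. The bounds will not depend on the horizon. Let $Y(r)$ be the left side of (\ref{loc1}), and put
\begin{gather*}
H(r,R)=\sum_y\langle\E\ell_t(B(y,R))\rangle_\gamma,\qquad U(r,R)=\langle\E|(\xi_t+B_R)\setminus B_R|\rangle_\gamma,\\
f(r)=\mu(r)\,[\,rV_\gamma(r,r)+H(r,r)\,].
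\end{gather*}
An added mark $(x,u,r)$ matters only if $x\in\xi_u+B_r$. It is then reached by a path of length at most $\ell_u(B(x,r))+r$, and this number also bounds $|x|$. For a target that was already reached, $\ell_t$ cannot increase. A new target must be reached from $(x,u)$, whose cluster is independent of the past. Finally, $|B(x,R)\setminus B_R|\le C|x|R^{d-1}$ for $R\ge1$. Equation~(\ref{russo}) therefore gives
\begin{equation}
\partial_rm_\gamma\le\mu(r)V_\gamma(r,r)\,m_\gamma,\qquad \partial_rV_\gamma(r,R)\le\mu(r)V_\gamma(r,r)\,V_\gamma(r,R), \label{tree}
\end{equation}
and
\begin{equation*}
\partial_rY\le\frac frY+fm_\gamma,\qquad \partial_rH\le\frac frH+fV_\gamma(r,R),\qquad \partial_rU\le\frac frU+CfR^{d-1}m_\gamma .
\end{equation*}

The functions $Y,H,U$ vanish at $r=1$, while $m_\gamma$ and $V_\gamma$ increase with the cutoff. Suppose that $f\le C_1\eps\le1/2$ on $[1,r)$. Since $\int_1^r(r/R)^{1/2}dR\le2r$, Gronwall's inequality yields
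\begin{equation*}
Y\le2C_1\eps\,rm_\gamma,\qquad H(r,r)\le2C_1\eps\,rV_\gamma(r,r),\qquad U(r,r)\le CC_1\eps\,b(r)m_\gamma .
\end{equation*}
We have $b\,m_\gamma\le V_\gamma(r,r)\le b\,m_\gamma+U(r,r)$. Hence, by (\ref{W}),
\[
f(r)\le(1+CC_1\eps)\,rwm_\gamma\le(1+CC_1\eps)\,C_2\eps,
\]
where $C_2$ does not depend on $C_1$. With $C_1=4C_2$ and $\eps$ small this gives $f(r)\le C_1\eps/2$. As $f$ is right-continuous, the supposed bound can never fail. This proves (\ref{loc1}) and (\ref{loc2}). Integrating (\ref{tree}) with $\mu V_\gamma(r,r)\le C_1\eps/r$ and $V_\gamma(1,0)\le2$ gives (\ref{loc3}).

The argument also shows that $r\partial_rm_\gamma\le C_1\eps m_\gamma$ at every horizon, as long as $g_\gamma\le K$. Consequently, if $g_\gamma(1)<K$, then $g_\gamma$ is continuous up to and including the first scale at which it reaches $K$.

\subsection{Flow equation for the lifetime}

Let $0\le\gamma\le1/2$, and again let $g_\gamma\le K$ on $[1,r]$. An added mark $(x,u,r)$ changes the event $\{\tau>t\}$ exactly when $x\in\xi_u+B_r$, $\tau\le t$, and some path joins $(x,u)$ to time $t$. We compare the last event with an independent one. The error is a triangle diagram, as in Ref.~\cite{AN}.

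Say that a birth mark $(y,u',R)$ is \emph{touched} if $y\in\xi_{u'-}+B_R$, and a death mark $(y,u')$ if $y\in\xi_{u'-}$. The touched region is predictable, and its marks determine $\xi$. Replacing them by fresh Poisson marks gives a second configuration. It has the original law and is independent of the touched marks.

Suppose $\tau\le t$. An original path from $(x,u)$ to time $t$ cannot meet $\xi$, so it is also a path of the second configuration. Conversely, a path of the second configuration avoids $\xi$, and is an original path, unless one of the following happens:
\begin{itemize}
\item it starts in $\xi_u$;
\item it uses a fresh birth mark;
\item it passes through the position of a touched original birth mark.
\end{itemize}
By independence and the Markov property, the probability that such an exceptional path exists is at most
\begin{multline*}
\Pr(x\in\xi_u)P_r(t-u)+2\int_1^r\!\mu(R)\,dR\int_u^t\!du'\sum_y\Pr(y\in\xi_{u'}+B_R)\\
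\times\Pr(y-x\in\xi_{u'-u}+B_R)\,P_r(t-u').
\end{multline*}
Sum over all $x$, integrate over $u$, and apply $\langle\cdot\rangle_\gamma$. By (\ref{loc3}) the result is at most
\begin{align*}
m_\gamma V_\gamma(r,0)+2m_\gamma\int_1^r\mu(R)V_\gamma(r,R)^2\,dR&\le Cr^{C\eps}m_\gamma^2+Cq\,r^{d-\eps}m_\gamma^3\\
&\le C(r^{-1/2}+\eps)\,b(r)\,m_\gamma^2 .
\end{align*}
Here we used $V_\gamma(r,0)\le V_\gamma(r,1)$ and $qr^{-\eps}m_\gamma\le C\eps$.

With the second configuration in place of the original one, the sum over $x$ in (\ref{russo}) equals $\E[\,|\xi_u+B_r|;\tau\le t\,]\,P_r(t-u)$. We replace $|\xi_u+B_r|$ by $b(r)\mathbf 1_{\{\tau>u\}}$. By (\ref{loc2}) this costs at most $C\eps b(r)m_\gamma^2$ after integration. Thus
\begin{equation}
\begin{gathered}
\partial_rP_r(t)=w(r)\int_0^t[P_r(u)-P_r(t)]\,P_r(t-u)\,du+e_r(t),\\
\langle|e_r|\rangle_\gamma\le C(\eps+r^{-1/2})\,w\,m_\gamma^2 .
\end{gathered}\label{flow}
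\end{equation}
Integration over $t$ at $\gamma=0$ gives a closed equation for the mean lifetime,
\begin{equation}
\partial_rm=\tfrac12\,w\,m^2\,[1+O(\eps+r^{-1/2})]. \label{mflow}
\end{equation}

\subsection{The critical point}
\label{sec:qc}

Let $r_K(q)=\inf\{r\ge1:g(r)\ge K\}$. Let $P^*_r(t)$ be the probability that some path of total jump length at most $r$ survives to time $t$. It decreases in $t$. For $r\le r_K$, Markov's inequality and (\ref{loc1}) give
\begin{equation}
\int_0^\infty(P_r-P_r^*)\,dt\le C\eps\,m. \label{conf}
\end{equation}
In a cube of side $L\ge4r$, at least a fraction $2^{-d}$ of the sites $x$ have $B(x,r)$ inside the cube. Hence
\begin{equation}
M(L)\ge2^{-d-1}m(r)\qquad(r\le r_K,\ L\ge4r). \label{Mlower}
\end{equation}
Both bounds are trivial for $r=1$. If $r_K<\infty$, take $r=r_K$ and $L=\lceil4r\rceil$. By (\ref{g0}), (\ref{W}) and the choice of $K$ we get $\hat g_0\ge4\eps\ge4(2^\eps-1)$. Then (\ref{Mupper}) and (\ref{crit}) show that $q>q_c$ and that
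\begin{equation}
\rs\ge c'\,r_K^{-d}, \label{rlow}
\end{equation}
with $c'>0$ depending only on $d$ and $\eps$.

In the other direction, a dual particle survives to time $t$ only if its cutoff cluster survives or meets a mark of radius larger than $r$. By translation invariance that cluster has mean size $\E|\xi_u|$ at time $u$. Therefore
\begin{equation}
\rho(t)\le\E|\xi_t|+qr^{-\alpha}V(r,0),\qquad\text{and so}\qquad\rs\le2q\,r^{-d+C\eps}\quad(r\le r_K). \label{rup}
\end{equation}
It follows that $r_K$ is finite exactly for $q>q_c$. By (\ref{rlow}) and Sect.~\ref{sec:cont}, $r_K\to\infty$ as $q\downarrow q_c$.

For $r\le r_K$ we have $V(r,0)<\infty$, so $\E|\xi_t|<1$ for some $t$. This persists for nearby $q$. By additivity $\E|\xi_t|$ is submultiplicative in $t$, so it decays exponentially, locally uniformly in $q$. In particular $m(r)$ is continuous in $q$ and may be differentiated under the time integral.

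By (\ref{W}), $\int_r^\infty R^{-1/2}w\,dR\le C\eps W(r)$. Integrating (\ref{mflow}) thus gives
\begin{equation}
\frac1{g(r)}=1-\frac{W(r')}{W(r)}\Big[1-\frac1{g(r')}\Big]+O(\eps)\qquad(r\le r'\le r_K).
\end{equation}
At $q_c$ let $r'\to\infty$ to obtain $g(r)\le1+C\eps$. For $q>q_c$ take $r'=r_K$ to obtain $g(r)\ge1-C\eps$, and let $q\downarrow q_c$. Thus $g(r)=1+O(\eps)$ at $q_c$, uniformly in $r$. The case $r=1$ is Eq.~(\ref{qc}). For general $r$ we find
\begin{equation}
m(r)=[1+O(\eps)]\,r^\eps\qquad(q=q_c,\ r\ge1). \label{mcrit}
\end{equation}
Together with (\ref{Mlower}), this proves (ii).

\subsection{The limiting flow}
\label{sec:limit}

For probability laws on $[0,\infty)$, let $\pi\oplus\pi'$ and $\pi\wedge\pi'$ be the laws of the sum and of the minimum of independent samples. Introduce the probability density $p=P_r/m$ and the scale variable $s=\frac12\int_1^rwm$. Without their error terms, Eqs.~(\ref{flow}) and (\ref{mflow}) become
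\begin{equation}
\partial_sp=2\,p\oplus p+p\wedge p-3p. \label{minplus}
\end{equation}
In this subsection we study this equation by itself. The errors are restored in the next one.

Let $\Phi_s\pi$ be the solution with initial law $\pi$. Iterating the integral form of (\ref{minplus}) gives the following representation. Grow a binary tree for a time $s$, each branch splitting at rate 3. Put independent samples of $\pi$ on the leaves. Each node outputs the sum of its two inputs with probability $2/3$, and their minimum otherwise. The output at the root has law $\Phi_s\pi$. In particular $\Phi_s$ preserves stochastic order and commutes with changes of scale.

Let $D_s\ge1$ be the output when all inputs equal 1. It is a continuous-time version of the distance in the random series-parallel graph of Hambly and Jordan~\cite{HJ}. It is bounded by the number of leaves, which is geometrically distributed. For general inputs, the output is at most the sum over the $D_s$ leaves that are optimal for unit inputs. Hence $\E D_{s+s'}\le\E D_s\,\E D_{s'}$, and we may define
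\begin{equation}
\nu=\lim_{s\to\infty}\frac{\ln\E D_s}{s}=\inf_{s>0}\frac{\ln\E D_s}{s}. \label{nu}
\end{equation}
In discrete time this argument appears in Ref.~\cite{CDDS}, and a second-moment bound similar to the one below in Ref.~\cite{DHLZ}. We need three properties of the flow.

\emph{Dilution.} Let the inputs be 1 with probability $\theta_0$ and 0 otherwise. Inserting $(1-\theta)\delta_0+\theta\,\Phi_\sigma\delta_1$ into (\ref{minplus}) gives $\partial_s\theta=\theta(1-\theta)$ and $\partial_s\sigma=\theta$. So the output is distributed as $D_\sigma$ with probability $\theta$, and is zero otherwise, where
\begin{equation}
\theta=\frac{\theta_0e^s}{1-\theta_0+\theta_0e^s},\qquad \sigma=\ln(1-\theta_0+\theta_0e^s)\ge s+\ln\theta_0. \label{dilute}
\end{equation}

\emph{Lower bound on $\nu$.} Let $X,X'$ be independent copies of $D_s/\E D_s$. Put $\chi=\E X^2$ and $\kappa=\E\min(X,X')$. Since $\min(X,X')^2\le XX'$, Eq.~(\ref{minplus}) gives
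\begin{equation}
\partial_s\ln\E D_s=1+\kappa,\qquad \partial_s\chi\le5-\chi-2\kappa\chi .
\end{equation}
The tail $G(t)=\Pr(X>t)$ satisfies $\int G=1$, $\int G^2=\kappa$ and $\int tG=\chi/2$. With $t_0=3\chi/2$, the Cauchy--Schwarz inequality yields
\[
1\le\int_0^{t_0}\Big(1-\frac t{t_0}\Big)G\,dt+\frac{\chi}{2t_0}\le\sqrt{\frac{\kappa\chi}2}+\frac13 .
\]
So $\kappa\chi\ge8/9$. As $\chi=1$ initially, it follows that $\chi\le29/9$ and $\kappa\ge8/29$ for all $s$. Hence $\nu\ge37/29$. The Paley--Zygmund inequality also gives
\begin{equation}
\Pr\big(D_s\ge\tfrac12e^{\nu s}\big)\ge\frac1{4\chi}\ge\frac1{16}. \label{PZ}
\end{equation}

\emph{Upper bound on $\nu$.} Let $\pi_s$ be the exponential law of mean $\lambda=e^{3s/2}$. Insert it into (\ref{minplus}) and integrate against $\min(t,\lambda x)$, where $x\ge0$. The left side minus the right side equals
\[
\tfrac32\lambda\big[1-(1+x)e^{-x}\big]-\lambda\big[\tfrac32-(1+2x)e^{-x}-\tfrac12e^{-2x}\big]=\tfrac12\lambda e^{-x}(x-1+e^{-x})\ge0 .
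\]
By taking mixtures, $\pi_s$ is a supersolution when tested against any non-negative increasing concave function. The order defined by these functions is preserved by $\oplus$ and $\wedge$. Iterating the integral form of (\ref{minplus}) therefore shows that the mean of $\Phi_s\pi_0$ is at most $e^{3s/2}$. By (\ref{dilute}) with $\theta_0=1/e$, the same mean is at least $e^{-1}e^{\nu(s-1)}$. Hence $\nu\le3/2$.

\subsection{The time scale at cutoff $r$}

We return to the $\alpha$-process and consider any $q$ and $r$ such that $g\le2$ on $[1,r]$. Since $ds/dr\le C\eps/r$, we have $\int r^{-1/2}ds\le C\eps$. Equation~(\ref{mflow}) then gives
\begin{equation}
\ln m=[1+O(\eps)]\,s+O(\eps). \label{clock}
\end{equation}
For $0\le\gamma\le1/2$ we use the norm $\|\pi\|_\gamma=\int e^{\gamma t}|\pi|(dt)$, in which the bilinear maps $\oplus$ and $\wedge$ have norm at most 1. Note that $\|p\|_\gamma=m_\gamma/m$. As long as this has not exceeded 2, we have $g_\gamma\le4<K$. Then (\ref{flow}) shows that $p_s$ solves (\ref{minplus}) up to an error of norm $C(\eps+r^{-1/2})$. By Gronwall's inequality,
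\begin{equation}
\|p_{s+u}-\Phi_up_s\|_\gamma\le C(S)\,\eps\qquad(0\le u\le S), \label{stable}
\end{equation}
as long as the norms of $p$ and of $\Phi_up_s$ have not exceeded 2.

Fix $\eta\in(0,1/10)$. Choose $S>7$ so large that
\[
\Gamma:=e^{(\nu+\eta)S}\ge4\,\E D_S\qquad\text{and}\qquad\tfrac12e^{\nu(S-7)}\ge e^{(\nu-\eta)S}.
\]
We proceed in steps of length $S$. In each step the exact flow gains a fixed margin, which absorbs the error (\ref{stable}) when $\eps$ is small in terms of $\eta$.

\emph{Upper tail.} The mean $\E D_u$ increases with $u$, and $D_u$ has exponential tails uniformly for $u\le S$. So we can fix $\theta\in(0,1/2)$ with $\E(1+\theta/\Gamma)^{D_u}\le1+\theta/2$ for all $u\le S$. Put $\gamma_k=\Gamma^{-k}\theta/(1+\theta)$. We claim that $\|p_s\|_{\gamma_k}\le1+\theta$ for $s\le kS$.

This holds for $k=0$, because $p_0(t)=e^{-t}$. If it holds for $k$, convexity gives $\|p_{kS}\|_{\gamma_{k+1}}\le1+\theta/\Gamma$. Bounding the output of the tree by a sum over $D_u$ leaves, we get $\|\Phi_up_{kS}\|_{\gamma_{k+1}}\le1+\theta/2$. By (\ref{stable}), $\|p_{kS+u}\|_{\gamma_{k+1}}\le1+\theta$ until this norm reaches 2. By continuity it never does so, and the claim holds for $k+1$.

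\emph{Lower tail.} Suppose that $p_{kS}$ gives mass at least $0.9$ to $[T,\infty)$. For $k=0$ this is true with $T=0.1$. By (\ref{dilute}) and (\ref{PZ}), $\Phi_{S-6}\,p_{kS}$ gives mass at least $1/20$ to $[e^{(\nu-\eta)S}T,\infty)$. By (\ref{dilute}) and $D_\sigma\ge1$, the remaining time 6 raises this mass to at least $e^6/(19+e^6)>0.95$. Equation~(\ref{stable}) with $\gamma=0$ then restores the hypothesis at $k+1$, with $T$ replaced by $e^{(\nu-\eta)S}T$. At intermediate scales the mass of $[T,\infty)$ is at least $0.9-C(S)\eps$, since by (\ref{dilute}) the exact flow does not decrease it.

In summary, there is $c_\eta>0$ such that for all sufficiently small $\eps$
\begin{equation}
\int_0^\infty\exp\big(c_\eta e^{-(\nu+\eta)s}\,t\big)P_r(t)\,dt\le2m,\qquad \int_{c_\eta e^{(\nu-\eta)s}}^\infty P_r(t)\,dt\ge\frac78\,m. \label{tails}
\end{equation}

\section{Critical exponents}
\label{sec:exp}

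In this section $\eta$ is fixed, $\eps$ is small in terms of $\eta$, and primed constants may depend on both.

\subsection{Exponents at the critical point}

Let $q=q_c$ and put $T_\pm=r^{(\nu\pm2\eta)\eps}$. By (\ref{mcrit}), (\ref{clock}) and (\ref{tails}), for large $r$,
\begin{equation}
m_{1/T_+}(r)\le2m,\qquad \int_{T_-}^\infty P_r\,dt\ge\frac78\,m. \label{window}
\end{equation}
Moreover $g_{1/T_+}\le4$ on all of $[1,r]$, by (\ref{tails}) at the smaller scales. The first bound in (\ref{window}) gives $\int_{3T_+}^\infty P_r\le2e^{-3}m$. With (\ref{conf}) it follows that $\int_{T_-}^{3T_+}P^*_r\ge m/2$, and hence
\begin{equation}
P_r^*(T_-)\ge\frac{m}{6T_+}\ge c\,r^{-(\nu-1+2\eta)\eps}\ge c\,r^{-\eps}. \label{Pstar}
\end{equation}

\emph{Density.} By (\ref{loc3}) with $\gamma=1/T_+$, there is $t'\in[t-1,t]$ with $\E|\xi_{t'}|\le2r^{C\eps}e^{-(t-1)/T_+}$. Take $t=r^{(\nu+3\eta)\eps}$. Since $\rho$ decreases in time, (\ref{rup}) gives $\rho(t)\le r^{-d+C\eps}$ for large $r$. Conversely, a path counted by $P^*_r$ ends in $B_r$, so $b(r)\rho(T_-)\ge P_r^*(T_-)$. Thus
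\begin{equation}
\frac{d-C\eps}{\nu+3\eta}\le\eps\,\delta\le\frac{d+\eps}{\nu-2\eta}. \label{delta}
\end{equation}

\emph{Survival probability.} A lower bound on $P(T_-)$ is given by (\ref{Pstar}). For an upper bound, choose $r$ with $T_-=4t$ and take $\gamma=-1/t$. By (\ref{window}), $m_\gamma(r)\le(1/8+e^{-4})m$, so that $1/m_\gamma(r)\ge3W(r)$. Since $g_\gamma\le g$, Eqs.~(\ref{loc2}) and (\ref{tree}) give $\partial_Rm_\gamma\le2wm_\gamma^2$ at every cutoff $R$. Hence $1/m_\gamma(\infty)\ge W(r)$, and $tP(t)\le e\,m_\gamma(\infty)\le Cr^\eps$. Thus
\begin{equation}
1-\frac1{\nu-2\eta}\le\delta'\le\frac{\nu-1+2\eta}{\nu-2\eta}. \label{deltap}
\end{equation}

\emph{Absorbing time.} Let $Z(t)$ be the survival probability of the full cube of side $L$, and take $r=\sqrt d\,L$. Splitting a surviving path at its last mark of radius larger than $r$ gives
\[
Z(t)\le L^dP_r(t)+qL^dr^{-\alpha}\int_0^tZ(u)P_r(t-u)\,du .
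\]
For $\gamma=1/T_+$ we have $qL^dr^{-\alpha}m_\gamma\le C\eps\le1/2$. Integrating, first up to a finite horizon, we find $\langle Z\rangle_\gamma\le4L^dm$. Therefore $\tau_L\le T_+\ln(4L^dm)+1$.

For a lower bound, take instead $r=L^{1/(1+2\eps)}$. The cube contains at least $c\,r^{2\eps d}$ disjoint balls of radius $r$. By (\ref{Pstar}) each of them independently contains a path lasting until $T_-$ with probability at least $c\,r^{-\eps}$. So $\tau_L\ge T_-/2$ for large $L$. Thus
\begin{equation}
\frac{\nu-2\eta}{1+2\eps}\le\frac z\eps\le\nu+2\eta. \label{z}
\end{equation}
Letting $\eps\to0$ and then $\eta\to0$ in (\ref{delta})--(\ref{z}) proves Eq.~(\ref{main}).

\subsection{The order parameter exponent}

We first bound $\partial_qm$ at a fixed cutoff $r\le r_K$. The two bounds play the role of the inequalities of Menshikov and Newman in percolation~\cite{MN}. Let $h(A)$ be the mean lifetime from the initial set $A$. By additivity, one flip changes $h$ by an amount $|\Delta h|\le m$. Let $J_+$ and $J_-$ be the expected sums of $|\Delta h|$ over all births and over all deaths of $\xi$.

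Since $h(\xi_t)$ goes from $m$ to 0, we have $J_--J_+=m$. The Margulis--Russo formula in $q$ gives $q\,\partial_qm=J_+$. The martingale $\min(t,\tau)+h(\xi_t)$ shows that ${\rm Var}\,\tau$ is the expected sum of $(\Delta h)^2$ over all flips. Hence ${\rm Var}\,\tau\le m(J_++J_-)$. The expected number of deaths is $V(r,0)$, so the Cauchy--Schwarz inequality gives $J_-^2\le V(r,0)\,{\rm Var}\,\tau$. Altogether,
\begin{equation}
\frac{\E\tau^2}{2m}-m\le q\,\partial_qm\le\big[V(r,0)\,\E\tau^2\big]^{1/2}. \label{dq}
\end{equation}

Let $q$ be slightly above $q_c$, and take $r=r_K(q)$, which is large. On the parameter interval $[q_c,q]$, monotonicity gives $m\le Cr^\eps$. Together with (\ref{window}) it also gives $\E\tau^2\ge c\,r^\eps T_-$. As $\nu-2\eta>1$, the left side of (\ref{dq}) is at least $c\,T_-$. Integration yields $q-q_c\le C'r^\eps/T_-$. By (\ref{rlow}),
\begin{equation}
\eps\beta\le\frac d{\nu-1-2\eta}.
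\end{equation}

Next let $r$ be the first scale at which $g=2$ for the parameter $q$. By monotonicity, (\ref{clock}) and (\ref{tails}) apply on all of $[q_c,q]$. They give $\E\tau^2\le C'me^{(\nu+\eta)s}$, while (\ref{tree}) and (\ref{loc2}) give $V(r,0)\le e^{2(1+C\eps)s}$. Equation~(\ref{dq}) now shows that
\[
\partial_q\ln m\le C'm^{(1+\nu+2\eta)/2}\le C'r^{(1+\nu+2\eta)\eps/2}.
\]
Between $q_c$ and $q$ the coupling $g(r)$ rises from $1+O(\eps)$ to 2, so $m$ grows by a factor of at least $3/2$. Hence $q-q_c\ge c'r^{-(1+\nu+2\eta)\eps/2}$. By (\ref{rup}),
\begin{equation}
\eps\beta\ge\frac{2(d-C\eps)}{1+\nu+2\eta}.
\end{equation}
This proves Eq.~(\ref{beta}) and completes the proof of (iii).

\subsection{Comparison with mean-field theory and simulations}

For small $\eps$, Eq.~(\ref{main}) shows that $z$ is larger and $\delta$ is smaller than the prediction (\ref{MF}), each by a factor that tends to $\nu>1.27$. This holds in every dimension. The situation differs from that of unrestricted L\'evy flights, for which field theory predicts mean-field exponents at small $\eps$~\cite{JOWH}.

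\begin{table}[ht]
\begin{center}
\begin{tabular}{c|cccc}
 & \ mean field\ \ & \ limit $\eps\to0$\ \ & \ $\alpha=1.2$\ \ & \ $\alpha=1.5$\\ \hline
$q_c/\eps$ & $1/2$ & $1$ & 1.03 & 0.94\\
$z/\eps$ & $1$ & $\nu$ & 1.7 & 1.34\\
$\eps\delta$ & $1$ & $1/\nu$ & 0.40 & 0.42\\
$\eps\beta$ & $1$ & within $[4/5,\,29/8]$ & 0.55 & 0.63
\end{tabular}
\end{center}
\caption{\label{tab} Behavior for small $\eps$ in one dimension. The last two columns are formed from the numerical estimates published in Ref.~\cite{GHLMT}.}
\end{table}

Table~\ref{tab} compares these results with the data of Ref.~\cite{GHLMT}. The published critical points are close to Eq.~(\ref{qc}), and the published values of $z$ exceed $\eps$. The values of $\eps\delta$ and $\eps\beta$ are well below their limits. We have no explicit rate of convergence, so the comparison is only indicative.

Statement (i) also restricts the crossover to DP. Finite-size scaling with DP exponents would give $M(L)=L^{z^\DP(1-\delta^\DP)+o(1)}$. By (i) this is impossible for
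\begin{equation}
\alpha<d+z^\DP(1-\delta^\DP). \label{cross}
\end{equation}
With the series estimates of Ref.~\cite{Jensen}, the right side is about $2.329$ in $d=1$. The simulations of Ref.~\cite{GHLMT} placed the crossover near $2.7$.

\section{Conclusions}
\label{sec:concl}

The transition of the $\alpha$-process is continuous for all $\alpha>d$. Close to $\alpha=d$ its exponents depend on $\alpha$, and the exponent of the mean lifetime is exactly $\alpha-d$. In this regime a cluster emits long flights at a rate that hardly depends on its size. The natural variable for renormalization is therefore the lifetime, and its distribution obeys the recursion for distances in a series-parallel network. This determines the leading behavior of $q_c$, $z$, $\delta$ and $\delta'$.

Several points remain open. We have not computed $\eps_0$, and we know $\nu$ only through Eq.~(\ref{nu}) and the bounds above. For $\beta$ we have determined the order of the divergence but not its amplitude. We conjecture that $\eps\beta\to d$, which would identify $\nu$ with the limit of $\nu_\parallel=\beta/\delta$. In one dimension we also conjecture that $M(L)$ remains of order $L^{\alpha-1}$ throughout the range (\ref{cross}), and that the end of this range is the exact crossover to DP.

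\begin{thebibliography}{99}
\bibitem{Harris} T. E. Harris, Ann. Probab. {\bf 2}, 969 (1974); {\bf 6}, 355 (1978).
\bibitem{Liggett99} T. M. Liggett, \emph{Stochastic Interacting Systems: Contact, Voter and Exclusion Processes} (Springer, 1999).
\bibitem{GHLMT} F. Ginelli, H. Hinrichsen, R. Livi, D. Mukamel and A. Torcini, \emph{Contact processes with long-range interactions}, arXiv:cond-mat/0606450.
\bibitem{Review} H. Hinrichsen, \emph{Non-equilibrium phase transitions with long-range interactions}, arXiv:cond-mat/0702169.
\bibitem{BramsonGray} M. Bramson and L. Gray, Ann. Probab. {\bf 9}, 885 (1981).
\bibitem{Bramson} M. Bramson, Ann. Probab. {\bf 17}, 433 (1989).
\bibitem{Liggett83} T. M. Liggett, Ann. Probab. {\bf 11}, 16 (1983).
\bibitem{BG} C. Bezuidenhout and G. Grimmett, Ann. Probab. {\bf 18}, 1462 (1990).
\bibitem{BGray} C. Bezuidenhout and L. Gray, Ann. Probab. {\bf 22}, 1160 (1994).
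\bibitem{BN} S. A. Bethuelsen and F. Namugera, \emph{The truncation property and continuity for the long-range contact process on $\Z^d$}, arXiv:2604.15753.
\bibitem{GdL} P. A. Gomes and B. N. B. de Lima, \emph{Long-range contact process and percolation on a random lattice}, arXiv:2108.13531.
\bibitem{Hutchcroft} T. Hutchcroft, \emph{Critical long-range percolation I: High effective dimension}, arXiv:2508.18807.
\bibitem{DHV} B. Derrida, V. Hakim and J. Vannimenus, J. Stat. Phys. {\bf 66}, 1189 (1992).
\bibitem{LP} G. Last and M. Penrose, \emph{Lectures on the Poisson Process} (Cambridge University Press, 2017), Chap.~19.
\bibitem{AN} M. Aizenman and C. M. Newman, J. Stat. Phys. {\bf 36}, 107 (1984).
\bibitem{HJ} B. M. Hambly and J. Jordan, Adv. Appl. Probab. {\bf 36}, 824 (2004).
\bibitem{CDDS} X. Chen, B. Derrida, T. Duquesne and Z. Shi, \emph{The distance on the slightly supercritical random series-parallel graph}.
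\bibitem{DHLZ} R. Ding, Z. He, Y. Liang and Y. Zheng, \emph{Distance and resistance on random series-parallel graphs: logarithmic speeds and near-critical asymptotics}, arXiv:2609.23802.
\bibitem{MN} M. V. Menshikov, Soviet Math. Dokl. {\bf 33}, 856 (1986); C. M. Newman, J. Stat. Phys. {\bf 45}, 359 (1986).
\bibitem{JOWH} H. K. Janssen, K. Oerding, F. van Wijland and H. J. Hilhorst, Eur. Phys. J. B {\bf 7}, 137 (1999).
\bibitem{Jensen} I. Jensen, J. Phys. A {\bf 32}, 5233 (1999).
\end{thebibliography}

\end{document}
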